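\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{tlem}{Lemma}
\newtheorem{tthm}[tlem]{Theorem}
\newtheorem{tdef}[tlem]{Definition}
\def\ECP{\mathcal{ECP}}
\def\F{\mathcal{F}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\HH{\mathcal{H}}
\def\R{\mathbb{R}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\bip}{bip}

\begin{document}

\begin{frontmatter}
\title{Exact facet criteria for the Equitable Coloring Polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\'endez-D\'iaz, Nasini and Sever\'in gave sufficient conditions for six families of inequalities to define facets of the Equitable Coloring Polytope, five of them only for monotone graphs. For all six families, and without assuming monotonicity, we compute the exact dimension of the faces and obtain necessary and sufficient conditions for them to be facets. The conditions become explicit for colors $j\ge\Delta+2$, while in general recognizing the facets of each family is NP-hard. We also present a new family, which can be exponentially large and whose members always define facets, and an exact separation algorithm for the $S$-color inequalities.
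\end{abstract}
\end{frontmatter}

\section{Introduction}

A $k$-coloring of a graph $G=(V,E)$ with $n$ vertices is an ordered partition of $V$ into nonempty stable sets $C_1,\ldots,C_k$. It is \emph{equitable}, or a \emph{$k$-eqcol}, if every class has $\lfloor n/k\rfloor$ or $\lceil n/k\rceil$ vertices. The \emph{Equitable Coloring Problem}, which goes back to Meyer \cite{MEYER}, asks for the least such $k$, denoted by $\chi_{eq}$. The graph is \emph{monotone} if it has a $k$-eqcol for all $\chi_{eq}\le k\le n$. This can fail, as $K_{3,3}$ shows.

Integer programming models for the problem have been based on representatives \cite{BAH} and on the assignment model of M\'endez-D\'iaz and Zabala \cite{MZ}. The polytope $\ECP$ of the second model was studied by M\'endez-D\'iaz, Nasini and Sever\'in \cite{MNS0,MNS}. Their main results are sufficient conditions for six families of inequalities to define facets \cite[Theorems 33, 34, 36, 38, 39, 41]{MNS}, together with lower bounds on the dimension of the faces for four of the families. Five of the six theorems assume monotonicity, and the general case is left open at the end of \cite{MNS}. We know of no later improvement. Numbers and statements quoted from \cite{MNS} refer to its arXiv version.

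In this paper we settle the question for the six families. We find the exact dimension of each face, and hence characterize the facets, whether or not $G$ is monotone. This also shows that two of the earlier sufficient conditions need a correction. In addition, we strengthen the inequalities associated with a whole neighborhood to a family that defines facets with no further hypothesis.

Section \ref{SPOLY} gives a general dimension formula and treats the two rank families. Section \ref{SNEW} treats the other four families and the new one. Section \ref{SCOMP} makes the criteria explicit for $j\ge\Delta+2$, solves the separation problem for $S$-color inequalities, and shows that none of the six families has a polynomial-time facet criterion unless $\mathrm P=\mathrm{NP}$.

\medskip
We write $[r]=\{1,\ldots,r\}$. The open and closed neighborhoods of $u$ are $N(u)$ and $N[u]$, the maximum degree is $\Delta$, the complement of $G$ is $\overline G$, and $\alpha(S)$ is the stability number of $G[S]$. The color of $v$ in a coloring $c$ is $c(v)$. A \emph{level} is a number $r$ such that $G$ has an $r$-eqcol, and $K$ is the set of levels. An \emph{$r$-class} is a color class of some $r$-eqcol. Sets are identified with their incidence vectors, and $p(X)=\sum_{v\in X}p_v$.

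As in \cite{MNS}, all graphs have $n\ge5$, at least one edge, no universal vertex and no $K_{n-1}$. Then $\overline G$ has two disjoint edges, $1\notin K$, and $n-2,n-1,n\in K$.

\section{The polytope $\ECP$}\label{SPOLY}

An $r$-eqcol $c$ is represented by the binary vector $(x,w)$, indexed by $V\times[n]$ and $[n]$, in which $x_{vl}=1$ if and only if $c(v)=l$, and $w_l=1$ if and only if $l\le r$. The convex hull of these vectors is $\ECP$. We put $w_{n+1}=0$ and $y_r=w_r-w_{r+1}$, so that $y_r$ indicates that exactly $r$ colors are used. By \cite[Theorem 4]{MNS},
\[ \dim\ECP=n^2-n-2+|K|. \]

Consider a valid inequality defining a nonempty face $\F$, and let $a$ be the matrix of its $x$-coefficients. Colorings in $\F$ are called \emph{tight}. We write $\codim\F=\dim\ECP-\dim\F$, and $e$ for the number of levels without a tight coloring.

For $\lambda\in\R^{V\times[n]}$ let $\lambda(c)=\sum_v\lambda_{vc(v)}$. Let $\Lambda$ be the space of matrices $\lambda$ such that, for each $r$, $\lambda(c)$ is constant on the tight $r$-eqcols. It contains $a$. It also contains the $(n+1)$-dimensional space of \emph{trivial} matrices, given by $\lambda_{vl}=\eta_v$ for $l<n$ and $\lambda_{vn}=\eta_v+\tau$. The next lemma is the usual dimension count for Cayley embeddings \cite{HRS,VIE}.

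\begin{tlem}\label{LDIM}
$\codim\F=e+\dim\Lambda-(n+1)$.
\end{tlem}
\begin{proof}
The differences between tight colorings of equal level have $w$-part zero and span a space of dimension $n^2-\dim\Lambda$. The $w$-parts of different levels are affinely independent. Hence $\dim\F=n^2-\dim\Lambda+|K|-e-1$.
\end{proof}

To compute $\Lambda$ we swap colors, as is done in \cite{MZ,MNS}.

\begin{tlem}\label{LSWAP}
Let $u\in V$, $j\le n-1$ and $\lambda\in\Lambda$. Suppose that every $n$-eqcol with $c(u)=j$ is tight.
\begin{enumerate}
\item[(a)] There are numbers $\eta_v,\mu_l$ with $\lambda_{vl}=\eta_v+\mu_l$ for all $v\ne u$ and $l\ne j$. If the hypothesis holds for two different vertices $u$, this can be arranged for all $v\in V$.
\item[(b)] Let $r\ge j$ and consider an $r$-eqcol whose classes are a set $C\ni u$, one further pair, and singletons. If it is tight for every ordering of its classes with $C_j=C$, then $\mu$ is constant on $[r]\setminus\{j\}$.
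\end{enumerate}
\end{tlem}
\begin{proof}
(a) Swapping the colors $l,l'\ne j$ of vertices $v,v'\ne u$ gives $\lambda_{vl}+\lambda_{v'l'}=\lambda_{vl'}+\lambda_{v'l}$. So, outside column $j$, any two rows other than $u$ differ by a constant. A second choice of $u$ relates the remaining row to the others.

(b) When the further pair has color $l$, the value of $\lambda$ is a constant plus $\mu_l$.
\end{proof}

If $\mu$ is constant on $[n-1]\setminus\{j\}$, then subtracting a trivial matrix makes all the entries covered by (a) zero. When row $u$ is not covered, we can also make $\lambda_{uj}=0$.

\subsection{Rank inequalities}

Let $S\subset V$ with $\alpha(S)=2$. For $j\le n-2$, the \emph{$(S,j)$-rank inequality} is
\[ \sum_{v\in S}x_{vj}+\sum_{v\in V}x_{v,n-1}\le 2w_j+w_{n-1}-w_n. \]
Let $R=V\setminus S$. For each level $j\le r\le n-2$, let $\A_r$ consist of the sets $C\cap R$, where $C$ is an $r$-class with $|C\cap S|=2$. Let $D\subset\R^R$ be spanned by the differences $A-A'$ with $A,A'$ in the same $\A_r$.

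\begin{tthm}\label{TRANK}
For the $(S,j)$-rank inequality, $e$ is the number of levels $j\le r\le n-2$ with $\A_r=\varnothing$, and
\[ \codim\F=\begin{cases}1+e+|R|-\dim D,&\text{if }\A_{n-2}\ne\varnothing,\\ n-2+|R|,&\text{otherwise.}\end{cases} \]
Thus $\F$ is a facet if and only if $e=0$ and $D=\R^R$.
\end{tthm}
\begin{proof}
All $r$-eqcols with $r<j$ are tight. For $j\le r\le n-2$, tightness means $|C_j\cap S|=2$. For $r=n$ it means $C_j\subset S$. For $r=n-1$ it means that $C_j\subset S$ and the class of size two has color $j$ or $n-1$. Both possibilities occur, since $\alpha(S)=2$ and $\overline G$ has two disjoint edges.

Fix $l_0\in[n-2]\setminus\{j\}$. By Lemma \ref{LSWAP}(a), each element of $\Lambda$ has a unique representative modulo trivial matrices with $\lambda_{vl}=\mu_l$ for $l\ne j$ and $\mu_{l_0}=\mu_n=0$. Put $p_v=\lambda_{vj}$. Levels $n$ and $n-1$ say exactly that $p_s=\mu_{n-1}$ for all $s\in S$. Subtracting $\mu_{n-1}a$, which accounts for one dimension, makes these numbers zero. There remain $n-4$ unknowns $\mu_l$ and a vector $p\in\R^R$.

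\textbf{Case $\A_{n-2}\ne\varnothing$.} Lemma \ref{LSWAP}(b) gives $\mu=0$. The remaining conditions say that $p\perp D$, and Lemma \ref{LDIM} gives the formula.

\textbf{Case $\A_{n-2}=\varnothing$.} A stable pair of $S$ meets every edge of $\overline G$. So in any coloring at most four vertices lie in classes that are not singletons. As $n\ge5$, this gives $K=\{n-2,n-1,n\}$. Hence $e=1$ and the remaining $n-4+|R|$ unknowns are free.
\end{proof}

Now let $Q=\{q\in S:S\subset N[q]\}$, and suppose that $|Q|\ge2$, as in \cite[Theorem 34]{MNS}. For $j\le n-1$, the \emph{$(S,Q,j)$-2-rank inequality} is
\[ \sum_{v\in S\setminus Q}x_{vj}+2\sum_{v\in Q}x_{vj}\le2w_j. \]
Here let $R=\{v\notin S:Q\subset N(v)\}$. Let $\Gamma$ be the graph on $R$ whose loops and edges are the sets $C\cap R$ of size one and two, where $C$ is an $r$-class with $r\ge j$ and $|C\cap S|=2$. We write $\bip$ for the number of bipartite components of a graph. An isolated vertex is bipartite, and a component with a loop is not.

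\begin{tthm}\label{T2RANK}
For the $(S,Q,j)$-2-rank inequality,
\[ \codim\F=1+\bip(\overline G[S\setminus Q])+\bip(\Gamma). \]
Thus $\F$ is a facet if and only if neither graph has a bipartite component.
\end{tthm}
\begin{proof}
An $r$-eqcol is tight if and only if $r<j$, or $C_j$ meets $Q$, or $|C_j\cap S|=2$. In particular $e=0$. Apply Lemma \ref{LSWAP} to two vertices of $Q$, with $r=n-1$ and a stable pair of $S\setminus Q$. Modulo trivial matrices, $\lambda\in\Lambda$ is then uniquely represented by a matrix that vanishes outside column $j$. Call this column $p$. Level $n$ shows that $p$ is constant on $Q$, and we subtract a multiple of $a$ to make this constant zero.

At level $n-1$, comparing $C_j=\{q\}$ with $C_j=\{q,v\}$ gives $p_v=0$ for $v\notin S\cup R$. Hence every class that meets $Q$ has weight zero. Every level has such a class, so the remaining conditions are $p(C)=0$ for all $r$-classes $C$ with $r\ge j$ and $|C\cap S|=2$. For $r=n-1$ they read $p_s+p_{s'}=0$ on the edges of $\overline G[S\setminus Q]$. The others then become $p(C\cap R)=0$.

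If $|C\cap R|\ge3$, then $|C|\ge5$ and the other classes of the coloring have at least four vertices. For any $v\in C\cap R$ we can therefore split all the classes into pairs and triples, one of which is $(C\cap S)\cup\{v\}$. This is an equitable coloring with more than $r$ colors, so $\Gamma$ has a loop at $v$. Thus the equations of the loops and edges of $\Gamma$ imply all the others.

Finally, the equations $p_v+p_{v'}=0$ on the edges of a graph leave one free parameter for each bipartite component. Lemma \ref{LDIM} finishes the proof.
\end{proof}

\section{Valid inequalities specific to $\ECP$}\label{SNEW}

Four of the families in this section share a structure, which we analyze first. Fix $u\in V$, $j\le n-1$ and $R\subset V\setminus\{u\}$. A matrix is \emph{reduced} if it vanishes outside the entries $(u,l)$ with $l\ne j$ and $(v,j)$ with $v\in R$. We write $p_v=\lambda_{vj}$ and $z_l=-\lambda_{ul}$.

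\begin{tdef}\label{DCENT}
Partition $[n]$ into intervals, called \emph{blocks}, the first of which contains $j$. Let $\A_r,\B_r$ be families of subsets of $R$, both empty unless $r\in K$ and $r\ge j$. A valid inequality is \emph{centered} with these data if:
\begin{enumerate}
\item[(C1)] All $r$-eqcols with $r<j$ are tight. For $r\ge j$, the pairs $(c(u),C_j\cap R)$ of tight $r$-eqcols are exactly the pairs $(j,A)$ with $A\in\A_r$, and the pairs $(l,B)$ with $B\in\B_r$, $l\ne j$, $l\le r$ and $l$ in the block of $r$.
\item[(C2)] Every $\lambda\in\Lambda$ is, in a unique way, the sum of a trivial matrix, a multiple of $a$ and a reduced matrix.
\end{enumerate}
\end{tdef}

Uniqueness will be automatic below. A matrix that is both trivial and reduced is zero. Moreover, in each application some row $s\notin R\cup\{u\}$ of $a$ is not constant on $[n-1]$, so $a$ is not a trivial matrix plus a reduced one.

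If $j=1$ and $\{1\}$ is a block, we disregard that block, which contains no level. We use the following quantities.
\begin{itemize}
\item A color $l\ne j$ is \emph{idle} if $\B_r=\varnothing$ for all $r\ge l$ in its block. Let $\iota$ be the number of idle colors.
\item Let $f$ be the number of blocks that contain a level with $\B_r\ne\varnothing$, but no level with both $\A_r$ and $\B_r$ nonempty.
\item If there are levels below $j$ and $\B_r=\varnothing$ throughout the first block, let $\varepsilon=\kappa-1$, where $\kappa$ is the largest level below $j$. Otherwise let $\varepsilon=0$.
\item Let $D\subset\R^R$ be spanned by the differences within each $\A_r$, the differences within each $\B_r$, and the vectors $(B-A)-(B'-A')$ with $(A,B)\in\A_r\times\B_r$, $(A',B')\in\A_{r'}\times\B_{r'}$ and $r,r'$ in the same block.
\end{itemize}

\begin{tthm}\label{TMAIN}
For a centered inequality,
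\begin{equation}\label{EMAIN}
\codim\F=1+e+(\iota-\varepsilon)+f+(|R|-\dim D).
\end{equation}
The face $\F$ is a facet if and only if:
\begin{enumerate}
\item[(F1)] $\A_r\cup\B_r\ne\varnothing$ for every level $r\ge j$;
\item[(F2)] $\B_r\ne\varnothing$ whenever $r$ is the last element of a block;
\item[(F3)] every block contains a level with both $\A_r$ and $\B_r$ nonempty;
\item[(F4)] $D=\R^R$.
\end{enumerate}
\end{tthm}
\begin{proof}
By Lemma \ref{LDIM} and (C2), $\codim\F-1-e$ is the dimension of the space of reduced matrices in $\Lambda$. A reduced matrix has $\lambda(c)=p(C_j\cap R)-z_{c(u)}$, with $z_j=0$. Note that the block of any level $r\ge j$ contains a color $l\le r$ other than $j$: take $l=r$ if $r>j$, and $l=1$ if $r=j$.

Consider first the levels $r\ge j$. In a block where some $\B_r$ is nonempty, let $r^*$ be the largest such level. The colors of the block that are not idle are those $l\ne j$ with $l\le r^*$. Level $r^*$ forces their $z_l$ to have a common value $\zeta$. By (C1), the remaining conditions are that $p$ is constant on each $\A_r$ and on each $\B_r$, and that
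\[ p(B)-p(A)=\zeta\quad\text{for all }(A,B)\in\A_r\times\B_r, \]
where $\zeta$ belongs to the block of $r$. These conditions can be met if and only if $p\perp D$. Given such a $p$, the value $\zeta$ is free in the $f$ blocks counted above and determined in the others. The $\iota$ variables of idle colors are free.

The levels below $j$, if any, add the conditions $z_1=\cdots=z_\kappa$. These already hold if some $\B_r$ in the first block is nonempty. Otherwise they are $\kappa-1$ independent conditions on idle colors. This proves (\ref{EMAIN}).

If $\varepsilon>0$ then $\iota\ge\kappa>\varepsilon$. So $\F$ is a facet if and only if $e=\iota=f=0$ and $D=\R^R$. Now $e=0$ is (F1) and $\iota=0$ is (F2). Given (F2), $f=0$ is (F3).
\end{proof}

When checking (C1) we use without mention that the classes of an equitable coloring can be ordered arbitrarily.

\subsection{Subneighborhood inequalities}

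Let $S\subset N(u)$ with $\alpha(S)\ge2$, let $j\le n-1$, and put
\[ \gamma_l=\min\{\lceil n/\chi_{eq}\rceil,\lceil n/l\rceil,\alpha(S)\}. \]
The \emph{$(u,j,S)$-subneighborhood inequality} is
\[ \gamma_jx_{uj}+\sum_{v\in S}x_{vj}+\sum_{l>j}(\gamma_j-\gamma_l)x_{ul}\le\gamma_jw_j. \]
Take $R=N(u)\setminus S$, and let the blocks be the maximal intervals on which $g_l=\gamma_{\max\{j,l\}}$ is constant. For levels $r\ge j$ put
\[ \A_r=\{\varnothing\},\qquad \B_r=\{C\cap R: C\text{ is an $r$-class},\ |C\cap S|=\gamma_r\}. \]
Let $\HH$ be the union of the families $\B_r$ over the first block.

\begin{tthm}\label{TSUB}
The subneighborhood inequality is centered, and
\[ \codim\F=1+\iota-\varepsilon+|R|-\dim D, \]
where $D$ is spanned by the differences of members of $\HH$. It defines a facet if and only if:
\begin{enumerate}
\item[(i)] for every $j\le r<n$ with $\gamma_r>\gamma_{r+1}$, some $r$-class has $\gamma_r$ vertices in $S$;
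\item[(ii)] the affine hull of $\HH$ is $\R^R$.
\end{enumerate}
When $S=N(u)$, condition (i) alone is necessary and sufficient.
\end{tthm}
\begin{proof}
An $r$-eqcol with $r<j$ or $c(u)=j$ is tight. If $r\ge j$ and $c(u)=l\ne j$, the left side is $\gamma_j-g_l+|C_j\cap S|$, and $|C_j\cap S|\le\gamma_r\le g_l$. A class that meets $S$ avoids $u$, so (C1) follows.

Let $\lambda\in\Lambda$. Apply Lemma \ref{LSWAP} with $r=n-1$, $C=\{u\}$ and a stable pair of $S$. We may then assume that $\lambda_{uj}=0$ and that $\lambda_{vl}=0$ for $v\ne u$, $l\ne j$. At level $n-1$, comparing $C_j=\{u\}$ with $C_j=\{u,v\}$ gives $p_v=0$ for $v\notin N[u]$. At level $n$, comparing $c(u)=j$ with $c(u)=n$, $C_j=\{s\}$ gives $p_s=z_n$ for all $s\in S$. Subtracting $z_na$ and adding a constant to row $u$ leaves a reduced matrix. This is (C2).

Clearly $e=f=0$. Beyond the first block we have $\gamma_r<\gamma_j$, so $\gamma_r=\lceil n/r\rceil$ and $\B_r\subset\{\varnothing\}$. This identifies $D$. The last block is $\{n\}$ and $\B_n\ne\varnothing$, so (F2) is (i). Given (i), $\HH$ is nonempty and (F4) is (ii).
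\end{proof}

\noindent\textbf{Example.} In the non-monotone graph $K_{3,3}$, take $S=N(u)$ and $j=2$. Condition (i) concerns $r=2$ and $r=5$ and holds for both, so we get a facet.

\medskip
\noindent\textbf{Example.} Let $G_0$ consist of a star with center $u$ and five leaves, together with three isolated vertices. It is monotone, with $n=9$ and $\chi_{eq}=2$. Take $j=2$ and $S=N(u)\setminus\{v\}$ for a leaf $v$. The hypotheses of \cite[Theorem 36]{MNS} are met by the 2-eqcol with $C_2=N(u)$ and a 4-eqcol in which $C_2$ is a triple of $S$. However, $\HH=\{\{v\}\}$, so $\codim\F=2$. Indeed, all tight colorings satisfy $x_{v2}=x_{u1}$. That theorem therefore needs an additional hypothesis, such as $\varnothing\in\HH$.

\subsection{Outside-neighborhood inequalities}

Let $\alpha(N(u))\ge2$ and $j\le\lfloor n/2\rfloor$. Put $W=V\setminus N[u]$ and $\beta_l=\lfloor n/\max\{l,j,\chi_{eq}\}\rfloor$. The \emph{$(u,j)$-outside-neighborhood inequality} is
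\[ (\beta_j-1)x_{uj}-\sum_{v\in W}x_{vj}+\sum_{l>j}(\beta_j-\beta_l)x_{ul}\le\sum_{r>j}(\beta_j-\beta_r)y_r. \]
Choose any $v_0\in W$ and take $R=W\setminus\{v_0\}$. The blocks are the maximal intervals on which $\beta$ is constant. For levels $r\ge j$ put
\[ \A_r=\{C\cap R:C\text{ is an $r$-class},\ u\in C,\ |C|=\lfloor n/r\rfloor\}. \]
Let $\B_r=\{\varnothing\}$ if some $r$-class is contained in $N(u)$, and $\B_r=\varnothing$ otherwise.

\begin{tthm}\label{TOUT}
The outside-neighborhood inequality is centered. Hence its face has the codimension (\ref{EMAIN}), and is a facet if and only if (F1)--(F4) hold.
\end{tthm}
\begin{proof}
Both sides vanish below level $j$. At a level $r\ge j$ the right side is $\beta_j-\beta_r$, with $\beta_r=\lfloor n/r\rfloor$. The left side is $\beta_j-|C_j|$ if $c(u)=j$, and $\beta_j-\beta_l-|C_j\cap W|$ if $c(u)=l\ne j$. Since $|C_j|\ge\beta_r$ and $\beta_l\ge\beta_r$, we get (C1).

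By Lemma \ref{LSWAP} with $r=n-1$, $C=\{u\}$ and a stable pair of $N(u)$, we may assume that $\lambda_{uj}=0$ and that $\lambda_{vl}=0$ for $v\ne u$, $l\ne j$. Tight colorings of levels $n$ and $n-1$ then have value zero. Consider those with $c(u)=n-1$ and $C_j\subset N(u)$. At level $n$ they give $p_v=z_{n-1}$ for $v\in N(u)$. At level $n-1$, with $|C_j|=2$, they give $2z_{n-1}=z_{n-1}$. So $p$ vanishes on $N(u)$. Adding $p_{v_0}a$ and a constant in row $u$ leaves a reduced matrix, which is (C2).
\end{proof}

\subsection{Clique-neighborhood inequalities}

Let $Q$ be a nonempty clique disjoint from $N[u]$, let $3\le k\le\alpha(N(u))+1$, and let $j\le t=\lceil n/(k-1)\rceil-1$. For this family put $S=N(u)\cup Q$ and
\[ \gamma_l=\min\{\lceil n/l\rceil,\alpha(N(u))+1\},\qquad g_l=\max\{2,\min\{k,\gamma_l\}\}. \]
The \emph{$(u,j,k,Q)$-clique-neighborhood inequality} of \cite{MNS} can be written as
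\begin{multline*}
(k-1)x_{uj}+\sum_{l\ne j}(k-g_l)x_{ul}+\sum_{v\in S}x_{vj}+\sum_{v\in V}(x_{v,n-1}+x_{vn})\\
\le\sum_{r=j}^{n-2}\max\{k,\gamma_r\}y_r+(k+1)w_{n-1}.
\end{multline*}
Take $R=V\setminus(S\cup\{u\})$. The blocks are the maximal intervals on which $g$ is constant, so the first one is $[t]$. Put $\A_r=\B_r=\{\varnothing\}$ for $r\in\{n-1,n\}$. For levels $j\le r\le n-2$ put
\begin{align*}
\A_r&=\{C\cap R:C\text{ is an $r$-class},\ u\in C,\ C\cap Q\ne\varnothing\}\quad\text{if }\gamma_r\le k,\\
\B_r&=\{C\cap R:C\text{ is an $r$-class},\ |C\cap S|=\gamma_r\},
\end{align*}
and $\A_r=\varnothing$ if $\gamma_r>k$.

\begin{tthm}\label{TCLQ}
The clique-neighborhood inequality is centered. Hence its face has the codimension (\ref{EMAIN}), and is a facet if and only if (F1)--(F4) hold.
\end{tthm}
\begin{proof}
We first check (C1). Both sides vanish below level $j$.

\textbf{Case $j\le r\le n-2$.} If $c(u)=j$, the left side is $k-1+|C_j\cap Q|$. So the coloring is tight exactly when $C_j$ meets $Q$ and $\gamma_r\le k$. If $c(u)=l\ne j$, the left side is
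\[ k-g_l+|C_j\cap S|\le k-g_r+\gamma_r=\max\{k,\gamma_r\}, \]
with equality exactly when $g_l=g_r$ and $|C_j\cap S|=\gamma_r$. As $\gamma_r\ge2$, a class with $\gamma_r$ vertices in $S$ avoids $u$.

\textbf{Case $r\ge n-1$.} We have $|C_j|+|C_{n-1}|+|C_n|\le3$. A coloring is tight exactly when equality holds here and either $u\in C_j\subset Q\cup\{u\}$, or $C_j\subset S$ and $g_{c(u)}=2$. In particular $C_j\cap R=\varnothing$. All the colors for $u$ listed in (C1) occur. This is clear for $r=n$. For $r=n-1$, give a stable pair of $N(u)$ color $n-1$ if $c(u)=j$, and color $j$ otherwise.

For (C2), apply Lemma \ref{LSWAP} with $r=n-2$, $C=\{u,q\}$ for some $q\in Q$, and a stable pair of $N(u)$. Then $\mu$ is constant on $[n-2]\setminus\{j\}$. Subtracting a multiple of $a$ makes $\mu_{n-1}$ equal to this constant. So we may assume that $\lambda_{uj}=0$ and that $\lambda_{vl}=0$ for $v\ne u$, $l\ne j$. At level $n-1$, comparing $C_j=\{u\}$ with $C_j=\{u,q\}$ gives $p_q=0$. Level $n$ gives $p_s=z_n$ for all $s\in S$. Hence $p$ vanishes on $S$ and $\lambda$ is reduced.
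\end{proof}

On the first block $\gamma$ is nonincreasing and at least $k$. So (F3) forces $\gamma_t=k$, a condition that is missing from \cite[Theorem 39]{MNS}.

\medskip
\noindent\textbf{Example.} In $G_0$ take $j=1$, $k=4$ and $Q=\{q\}$ with $q$ isolated. Then $t=2$ and $\gamma_2=5$, so the face is not a facet. Indeed, all tight colorings satisfy $x_{u2}=y_2$. Yet the hypotheses of \cite[Theorem 39]{MNS} hold. Its hypothesis (i) is met at level 4. Its hypothesis (ii) is met by $C_1\subset N(u)$ at levels 2 and 4, and by $C_1\supset\{u,q\}$ at levels 3, 5 and 6.

\subsection{$S$-color inequalities}

For $S\subset[n]$ put $d_r=|S\cap[r]|$, $\rho_r=n-r\lfloor n/r\rfloor$ and $b_{Sr}=d_r\lfloor n/r\rfloor+\min\{d_r,\rho_r\}$. The \emph{$S$-color inequality} is
\[ \sum_{l\in S}\sum_{v\in V}x_{vl}\le\sum_{r=1}^nb_{Sr}y_r. \]
Since $\sum_vx_{vn}=w_n$ on $\ECP$, the face does not depend on whether $n\in S$. For $S=\varnothing$ and $S=[n-1]$ it is all of $\ECP$.

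\begin{tthm}\label{TCOL}
Let $\varnothing\ne S\subsetneq[n-1]$ and $T=[n-1]\setminus S$. If no level $r$ has $d_r<\rho_r$, then $\codim\F=|T|$. Otherwise $\codim\F=1+|T\setminus[m]|$, where $m$ is the largest such level. Thus $\F$ is a facet if and only if $|T|=1$, or some level $r$ satisfies $T\subset[r]$ and $d_r<\rho_r$.
\end{tthm}
\begin{proof}
In an $r$-eqcol, let $L$ be the set of colors whose classes have $\lfloor n/r\rfloor+1$ vertices. It can be any subset of $[r]$ of size $\rho_r$, and the coloring is tight if and only if $|L\cap S|=\min\{d_r,\rho_r\}$. So $e=0$. All $n$-eqcols are tight, and swapping as in Lemma \ref{LSWAP} gives $\lambda_{vl}=\eta_v+\mu_l$ for all $v,l$. Modulo trivial matrices, what remains is $\mu\in\R^{n-1}$ up to an additive constant. The condition at level $r$ is that $\mu(L)$ be constant over the tight choices of $L$.

Level $n-1$ says that $\mu$ is constant on $S$. A level with $d_r\ge\rho_r$ has $L\subset S$ and adds nothing. At a level with $d_r<\rho_r$, the set $L$ consists of $S\cap[r]$ and any $\rho_r-d_r$ of the other $r-d_r$ colors. Since $0<\rho_r-d_r<r-d_r$, this says that $\mu$ is constant on $T\cap[r]$. These sets are nested, and Lemma \ref{LDIM} gives the result.
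\end{proof}

\noindent\textbf{Example.} For $T=\{1,2\}$ we get a facet if and only if some level divides $n+1$. So the cycle on eight vertices has this facet, which is not covered by \cite[Theorem 41]{MNS}.

\subsection{Chain inequalities}

Let $\alpha(N(u))\ge2$ and $j\le n-1$. For $r\in K$ let $\sigma_r$ be the maximum of $|C\cap N(u)|$ over all $r$-classes $C$, so that $\sigma_{n-1}=2$ and $\sigma_n=1$. Choosing a subsequence of these numbers, somewhat as in the mixing inequalities of \cite{GP}, gives a new family.

\begin{tdef}
A \emph{chain} is a sequence of levels $j\le r_1<\cdots<r_m=n$ with $r_{m-1}=n-1$ and $\sigma_{r_1}>\cdots>\sigma_{r_m}$. Let $g_l=\sigma_{r_i}$ for the least $i$ with $r_i\ge l$. The \emph{chain inequality} is
\[ g_jx_{uj}+\sum_{v\in N(u)}x_{vj}+\sum_{l>j}(g_j-g_l)x_{ul}\le g_jw_j+\sum_{r\in K,\,r\ge j}\max\{0,\sigma_r-g_r\}y_r. \]
\end{tdef}

\begin{tthm}\label{TCHAIN}
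Every chain inequality is valid and defines a facet of $\ECP$. Together with the valid inequality $\sum_{l\ge j}x_{ul}\le w_j$ and $x\ge0$, one of them implies the $(u,j,N(u))$-subneighborhood inequality.
\end{tthm}
\begin{proof}
Both sides vanish below level $j$. At a level $r\ge j$, the left side is $g_j$ if $c(u)=j$. If $c(u)=l\ne j$, it is $g_j-g_l+|C_j\cap N(u)|\le g_j-g_r+\sigma_r$. This proves validity. It also proves (C1) for $R=\varnothing$ and the blocks ending at $r_1,\ldots,r_m$, where $\A_r\ne\varnothing$ if and only if $\sigma_r\le g_r$, and $\B_r\ne\varnothing$ if and only if $\sigma_r\ge g_r$.

The colorings used to prove (C2) in Theorem \ref{TSUB} have level $n-1$ or $n$ and are tight here too, so (C2) holds. Conditions (F1) and (F4) are immediate, and (F2) and (F3) follow from $\sigma_{r_i}=g_{r_i}$.

For the last claim, take the chain of all levels $r\ge j$ such that $\sigma_r>\sigma_{r'}$ for every level $r'>r$. Then $g_l=\max\{\sigma_r:r\in K,\ r\ge l\}$ for $l\ge j$, and the inequality reads
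\[ \sum_{v\in N(u)}x_{vj}\le g_j\Bigl(w_j-\sum_{l\ge j}x_{ul}\Bigr)+\sum_{l>j}g_lx_{ul}. \]
The subneighborhood inequality has the same form with coefficients $\gamma_l\ge g_l$.
\end{proof}

\noindent\textbf{Example.} Let $G$ be a star with center $u$ and $n/4\ge4$ leaves, plus isolated vertices. Then $\sigma_r=\lceil n/r\rceil$ for $r\ge4$, which is strictly decreasing for $r\le\sqrt n$. So $j=4$ admits at least $2^{\lfloor\sqrt n\rfloor-3}$ chains. They give different facets, because by Lemma \ref{LDIM} a facet with $e=0$ determines $a$ up to scaling and trivial matrices.

\section{Computational aspects}\label{SCOMP}

\subsection{Explicit criteria}

Let $j\ge3$. We call $G$ \emph{flexible at $j$} if every dominating set has more than $n/j$ vertices and, for $j\le r\le n$, every stable set of size $\lfloor n/r\rfloor$ or $\lceil n/r\rceil$ is an $r$-class.

Every graph is flexible at each $j\ge\Delta+2$. Dominating sets have at least $n/(\Delta+1)$ vertices. By the Hajnal--Szemer\'edi theorem \cite{HS}, a graph has an equitable coloring with any number of colors greater than its maximum degree. If $C$ is a stable set of one of the two sizes, then an $(r-1)$-eqcol of $G-C$ together with $C$ is an $r$-eqcol, because
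\[ (r-1)\lfloor n/r\rfloor\le n-|C|\le(r-1)\lceil n/r\rceil. \]

\begin{tthm}\label{TFLEX}
Let $G$ be flexible at $j$, for instance let $j\ge\Delta+2$. Say that $v$ \emph{augments} $S$ if $\alpha(S)<\alpha(S\cup\{v\})\le\lceil n/j\rceil$. The following conditions are necessary and sufficient for a facet.
\begin{enumerate}
\item[(a)] Rank: every $v\notin S$ augments $S$.
\item[(b)] 2-rank: $\overline G[S\setminus Q]$ has no bipartite component, and every $v\notin S$ with $Q\subset N(v)$ augments $S$.
\item[(c)] Subneighborhood: every $v\in N(u)\setminus S$ augments $S$.
\item[(d)] Outside-neighborhood: $\alpha(N(u))\ge\lfloor n/j\rfloor$.
\item[(e)] Clique-neighborhood: $Q$ is a maximal clique of $G-N[u]$, $\gamma_t=k$, and $\alpha(N(u)\cup Q)\ge\gamma_j$.
\end{enumerate}
\end{tthm}

The necessity in (d) is due to \cite[Theorem 22]{MNS}.

\begin{proof}
Maximal stable sets are dominating. So, for $r\ge j$, every stable set with at most $\lceil n/r\rceil$ vertices lies in an $r$-class. In particular all $r\ge j$ are levels. Put $h=\lceil n/2\rceil-1$. If $\lceil n/j\rceil\ge3$, then $3\le j\le h$ and $2<n/h<3$, so all stable pairs and triples are $h$-classes.

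(a), (b) We have $e=0$. If $v\in R$ augments $S$, there are $h$-classes $\{s,s'\}$ and $\{s,s',v\}$ with $s,s'\in S$. They put the unit vector of $v$ in $D$, or a loop at $v$ in $\Gamma$. Otherwise $v$ lies in no $r$-class with $r\ge j$ and two vertices in $S$. Apply Theorems \ref{TRANK} and \ref{T2RANK}.

(c) Condition (i) of Theorem \ref{TSUB} holds. Condition (ii) requires each $v\in R$ to lie in a member of $\HH$. This forces $\gamma_j<\lceil n/j\rceil$, so $\gamma_j=\alpha(S)$ and $v$ augments $S$.

Conversely, suppose that $R\ne\varnothing$ and that all its vertices augment $S$. Given a stable set $I\subset N(u)$ with $|I|\le\lceil n/j\rceil$, let $J$ be maximal among the stable sets with $J\cap N[u]=I$. Then $J\cup\{u\}$ is dominating, so $|J|\ge\lfloor n/j\rfloor$ and some $j$-class lies between $I$ and $J$. Taking for $I$ a maximum stable set of $S$, or of $S\cup\{v\}$, shows that $\HH$ contains $\varnothing$ and every $\{v\}$.

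(d) Condition (F2) for the first block requires $\alpha(N(u))\ge\lfloor n/j\rfloor$. If this holds, all $\A_r$ and $\B_r$ with $r\ge j$ are nonempty. Moreover $\A_{\lfloor n/2\rfloor}$ contains $\varnothing$ and all singletons of $R$, which gives (F4).

(e) Suppose that $\F$ is a facet. We saw that $\gamma_t=k$. We get $\alpha(S)\ge\gamma_j$ from (F1) at level $j$ if $\gamma_j>k$, and from (F2) at level $t$ if $\gamma_j=k$. By (F4), every $v\in R$ lies in a class $C$ that contributes to some $\A_r$ or $\B_r$. In the first case $C$ meets $Q$. In the second case $\gamma_r<\lceil n/r\rceil$, so $|C\cap S|=\alpha(N(u))+1$ and again $C$ meets $Q$. Hence $Q$ is maximal.

Conversely, the three conditions give $\B_r\ne\varnothing$ for $r\ge j$ and $\A_r\ne\varnothing$ for $r\ge t$. Also $h\ge t$, and $\A_h$ contains $\varnothing$ and all singletons of $R$. So (F1)--(F4) hold.
\end{proof}

\subsection{Separation of $S$-color inequalities}

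These inequalities are separated heuristically in \cite{MNS}. They can be separated exactly, and they yield every cut that involves only class sizes and $w$. The proof of the latter is Edmonds' greedy argument \cite{EDM}. Write $s_l=\sum_vx_{vl}$.

\begin{tthm}
Every valid inequality in the variables $(s,w)$ follows from the $S$-color inequalities, $y\ge0$ and the equations of $\ECP$. A most violated $S$-color inequality can be found with $O(n^2)$ arithmetic operations.
\end{tthm}
\begin{proof}
Using the equations, write the inequality as $\sum_l\mu_ls_l\le\sum_{r\in K}b_ry_r$ with $\mu\ge0$. Decompose $\mu=\sum_i\theta_iS_i$ with $\theta_i>0$ and nested sets $S_i$. At each level $r$, give the larger classes the colors of $[r]$ with largest $\mu$. This coloring is tight for all the $S_i$-color inequalities. Hence $b_r\ge\sum_i\theta_ib_{S_ir}$, which proves the first claim.

Given a point, let $\varphi_r(d)$ be the maximum of $\sum_{l\in S}s_l-\sum_{l\le r}b_{Sl}y_l$ over all $S\subset[r]$ with $|S|=d$, or $-\infty$ if there is no such set. Then $\varphi_0(0)=0$ and
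\[ \varphi_r(d)=\max\{\varphi_{r-1}(d),\varphi_{r-1}(d-1)+s_r\}-\bigl(d\lfloor n/r\rfloor+\min\{d,\rho_r\}\bigr)y_r. \]
The largest violation is $\max_d\varphi_n(d)$, and backtracking gives $S$.
\end{proof}

\subsection{Complexity of recognizing facets}

Our general criteria refer to the existence of equitable colorings. The next result shows that no easier test can be expected.

\begin{tthm}\label{THARD}
For each of the six families of Theorems \ref{TRANK}, \ref{T2RANK} and \ref{TSUB}--\ref{TCOL}, it is NP-hard to decide whether a given member defines a facet. This holds even when its coefficients are part of the input.
\end{tthm}
\begin{proof}
Deciding 3-colorability is NP-complete for planar graphs of maximum degree four \cite{GJS}, and these are 4-colorable by Brooks' theorem. Except in the last case, $H$ is such a graph.

For a graph $X$ with $m\ge2$ vertices, let $X^+$ be the graph of order $n=8m^2$ obtained by adding a star with center $u$ and $n/4$ leaves, and isolated vertices. There are at least $n/2$ of the latter. We claim that if $j\ge4$ and $X$ is $(j-1)$-colorable, then $X^+$ is flexible at $j$.

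Dominating sets contain all isolated vertices. Let $r\ge j$, let $C$ be a stable set of size $\lfloor n/r\rfloor$ or $\lceil n/r\rceil$, and prescribe equitable sizes for the other $r-1$ classes. Color the vertices of $X$ and $u$ that are outside $C$ with these $r-1$ colors. If $r>m+1$, use distinct colors. Otherwise $\lfloor n/r\rfloor\ge m+1$ and any proper coloring fits. At least $n/4$ isolated vertices lie outside $C$, so we can complete the class of $u$ with them. The remaining leaves and isolated vertices fill the other classes. This proves the claim. The same filling extends any proper coloring of $X$ with colors in $[r]$, $r\in\{4,5\}$, to an $r$-eqcol of $X^+$.

\textbf{The three neighborhood families.} Take $G=H^+$ and $j=4$, so that $\chi_{eq}\le j$ and all coefficients are known. Use $S=N(u)$ for the subneighborhood inequality. Use $k=n/4$ and $Q=\{q\}$, with $q$ an added isolated vertex, for the clique-neighborhood inequality. In all three cases the first block is $[4]$. If $H$ is 3-colorable, all three inequalities define facets by Theorem \ref{TFLEX}. Otherwise no 4-class is contained in $N(u)\cup\{q\}$, so $\B_4=\varnothing$ and (F2) fails.

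\textbf{Rank.} Take a clique $\{v_1,\ldots,v_5\}$ and a vertex $v_0$ adjacent to $v_1,v_2,v_3$, and join all of $H$ to $v_0$ and $v_5$. For each $i\in\{0,1,2,4\}$, add a vertex $s_i$ and a new $K_4$ joined to both $v_i$ and $s_i$. Add the edges $s_0s_1$ and $s_2s_4$. Call this graph $X$, and let $S=\{s_0,s_1,s_2,s_4\}$.

The graph $X$ is 5-colorable, with $c(v_0)=c(v_5)$. Every 5-coloring has $c(s_i)=c(v_i)$. So two vertices of $S$ share a color exactly when $c(v_0)=c(v_4)$, which is possible if and only if $H$ is 3-colorable. In $X^+$ each vertex outside $S$ has at most one neighbor in $S$, so the $(S,6)$-rank inequality defines a facet by Theorem \ref{TFLEX}. By Theorem \ref{TRANK}, the $(S,5)$-rank inequality then does so if and only if $\A_5\ne\varnothing$, that is, if and only if $H$ is 3-colorable.

\textbf{$S$-color.} Let $p$ be the least prime greater than $|V(H)|+3$. Join $H$ completely to $K_{p-3}$ and add isolated vertices until $n=p^2-1$. By Theorem \ref{TCOL}, $T=\{1,2\}$ gives a facet if and only if $p$ is a level. This holds if and only if $H$ is 3-colorable, since the isolated vertices can complete the classes.

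\textbf{2-rank.} Partition into triangles is NP-complete for graphs without $K_4$, as the graphs built in \cite[Theorem 3.7]{GJ} have none. Let $H$ be such a graph with $3m\ge6$ vertices. We build $\overline G$ from disjoint copies of $H$, a $K_4$ on $\{s_1,s_2,v,v'\}$, and triangles $T_i\ni s_i$ for $i=3,4,5$. Add the edges that complete the cycle $s_1s_2s_3s_4s_5$, and one edge $v'x$ with $x\in V(H)$. Finally add vertices $q,q'$, each joined to $V(H)$ and to all $T_i\setminus\{s_i\}$. For $S=\{s_1,\ldots,s_5,q,q'\}$ and $j=1$ we have $\alpha(S)=2$, $Q=\{q,q'\}$ and $R=\{v,v'\}$.

Suppose that $H$ has a partition into triangles. Add $q$ and $q'$ to two of them, and take also $T_3,T_4,T_5$ and $\{s_1,s_2,v,v'\}$. This equitable coloring gives $\Gamma$ the edge $vv'$. Making $\{v',x\}$ a new class and splitting the classes of size four into pairs gives a loop at $v$. By Theorem \ref{T2RANK} we have a facet.

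Conversely, a facet requires a class containing $v'$ and two vertices of $S$, necessarily $s_1,s_2$. This class contains $v$, which would otherwise be a singleton. So all classes have at least three vertices, and $T_3,T_4,T_5$ are classes. Deleting $q,q'$ from the other classes partitions $H$ into triangles and at most two pairs. Since $H$ has $3m$ vertices, there are no pairs.
\end{proof}

The affine condition in Theorem \ref{TSUB} cannot be simplified either, because $\HH$ can be any nonempty family.

\begin{tthm}
For every finite set $R$ and every nonempty family $\HH_0$ of subsets of $R$, there is a subneighborhood inequality with $N(u)\setminus S=R$ that satisfies (i) of Theorem \ref{TSUB} and has $\HH=\HH_0$.
\end{tthm}
\begin{proof}
Apply the standard reduction from satisfiability to 3-colorability \cite{GJS} to a formula describing $\HH_0$. It gives a graph $X$ containing $R$ and a triangle $v_1v_2v_3$ disjoint from $R$, with $R\subset N(v_3)$, such that the sets $\{v\in R:c(v)=c(v_1)\}$ over all 3-colorings $c$ form $\HH_0$.

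Let $M>|V(X)|$. Replace $v_1$ by a stable set $S$ of $3M+1$ copies, add a vertex $u$ with $N(u)=S\cup R$, and add isolated vertices until $n=12M$. At most $n/3$ vertices are not isolated. Every 3-coloring of $X$ extends to a 3-eqcol with $c(u)=c(v_3)$, and $S$ is monochromatic in every 3-coloring. For $j=3$ the first block is $[3]$, so $\HH=\HH_0$.

For $r\ge4$ take $C\subset S$ with $|C|=\lceil n/r\rceil=\gamma_r$. The other non-isolated vertices are 3-colorable, so they split into fewer than
\[ 3+\frac{n/3-n/r}{\lfloor n/r\rfloor}\le1+\frac{2r}{3}\le r \]
stable sets of size at most $\lfloor n/r\rfloor$. The isolated vertices complete these sets and $C$ to an $r$-eqcol. Hence (i) holds.
\end{proof}

\end{document}
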